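\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{assumption}{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tj}{Tj}
\DeclareMathOperator{\Prob}{Prob}

\numberwithin{equation}{section}

\title[Hypersurfaces with multiple points]{Hypersurfaces with multiple points:\\ beyond the spectral bound}
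\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the total Tjurina number of a degree $d$ hypersurface in $\Ps^n$ with semi-weighted-homogeneous singularities by $6(d-1)^n/\sqrt{\alpha-n/d}$, where $\alpha$ is the minimal exponent. This is optimal up to an absolute constant.

For points of multiplicity at least three that are isomorphic to their tangent cones, this improves Varchenko's spectral bound by a factor of order $\sqrt n$, and examples show that no larger factor is possible in general. We also improve the spectral bound by a constant factor for arbitrary ordinary points of multiplicity at least three in high dimension, and for ordinary triple points on threefolds.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

This paper is concerned with the number of singular points of a given type that a complex hypersurface $X\subset\Ps^n$ of degree $d$ can have. Since 1983 the basic estimate valid in all dimensions has been Varchenko's spectral bound \cite{Var}. For nodes it has the correct order of magnitude. For points of higher multiplicity it exceeds the number given by the standard constructions by a factor that grows with $n$. We show that for conical points the constructions, and not the spectral bound, have the correct order.

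We write $\tau_P$ for the Tjurina number of a singular point $P$. If $P$ is semi-weighted-homogeneous, then its minimal exponent $\alpha_P$ is the sum of its weights. For example, an ordinary $m$-fold point has $\alpha_P=n/m$. One always has $\alpha_P\geq n/d$ and $\sum_P\tau_P\leq(d-1)^n$, with equalities for a cone. Our main result is the following theorem.

\begin{theorem}\label{thmMain}
Let $X\subset\Ps^n$, $n\geq2$, be a hypersurface of degree $d\geq3$ whose singular points are all isolated and semi-weighted-homogeneous. Then for every $\gamma>0$
\[
\sum_{P\,:\ \alpha_P\geq n/d+\gamma}\tau_P\;\leq\;\frac{6}{\sqrt\gamma}\,(d-1)^n .
\]
\end{theorem}

We call an ordinary $m$-fold point \emph{conical} if it is analytically isomorphic to its tangent cone. Let $\nu(n,d,m)$ be the largest number of conical $m$-fold points on a degree $d$ hypersurface in $\Ps^n$ without other singularities.

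\begin{theorem}\label{thmCones}
Let $n,m\geq2$ and $d\geq2m-1$. Put $\kappa:=(d-1)/(m-1)$ and $k:=\lfloor\kappa\rfloor$. Then
\[
\frac{k^n}{\sqrt{1+12n(1/m+1/k)}}\;\leq\;\nu(n,d,m)\;\leq\;11\sqrt{\frac mn}\;\kappa^n .
\]
In particular:
\begin{enumerate}
\item if $d,m$ are fixed and $m-1$ divides $d-1$, then $\nu(n,d,m)$ has order of growth exactly $\kappa^n/\sqrt n$;
\item whenever $\kappa\geq n\geq m$, we have
$\frac1{14}\sqrt{m/n}\,\kappa^n\leq\nu(n,d,m)\leq11\sqrt{m/n}\,\kappa^n$.
\end{enumerate}
\end{theorem}

Hence only the constant $6$ in Theorem~\ref{thmMain} can be improved. For instance, the maximal number of conical triple points on a quintic in $\Ps^n$ has order $2^n/\sqrt n$, while the spectral bound has order $2^n$. More precisely, for fixed $d>m\geq3$ and $n\to\infty$ the spectral bound for $m$-fold points is asymptotic to
\begin{equation}\label{eqSpectral}
\frac{d-1}{m}\sqrt{\frac{m(m-2)}{d(d-2)}}\;\Bigl(\frac{d-1}{m-1}\Bigr)^n
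\end{equation}
(Proposition~\ref{prpSpectral}).

An ordinary point that is not conical can have Tjurina number much smaller than $(m-1)^n$, and we do not know whether the upper bound of Theorem~\ref{thmCones} extends to such points. Nevertheless, Theorem~\ref{thmMain} implies that the spectral bound is not asymptotically sharp for them either.

\begin{theorem}\label{thmOrdinary}
Fix $d>m\geq3$. If a degree $d$ hypersurface in $\Ps^n$ has $t$ ordinary $m$-fold points and no other singularities, then, as $n\to\infty$,
\[
t\leq(1+o(1))\,\frac{d-1}{m+1}\sqrt{\frac{m(m-2)}{d(d-2)}}\;\Bigl(\frac{d-1}{m-1}\Bigr)^n .
\]
\end{theorem}

The proof of Theorem~\ref{thmMain} compares three properties of the first difference $b$ of the Hilbert function of the singular scheme of $X$. Hodge theory bounds the upper tail of $b$ by the local spectra (Proposition~\ref{prpHodge}). Duality bounds the lower tail of $b$ by the upper tail, up to an error term (Proposition~\ref{prpDual}). These two facts alone lead back to the spectral bound. The third one is that $b$, divided by the Hilbert function of the ambient complete intersection, is non-increasing (Proposition~\ref{prpMonotone}). It forces the lower tail of $b$ to be, in proportion, as heavy as that of the spectrum of a $d$-fold point. The local spectra are more concentrated than this, so the whole singular scheme is not much larger than the error term.

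An account of the spectral bound and its history is given in \cite{vS}. For nodes it was compared with examples in high dimension by Chmutov (see \cite{AGV}) and Goryunov \cite{Gor}; we obtain nothing new in that case. For surfaces, better bounds follow from Miyaoka--Yau inequalities, see \cite{Miy,EPS}. The upper bound of du Plessis and Wall \cite{dPW} for the total Tjurina number of a hypersurface has order $(d-1)^n$. We know of no earlier bound for $m$-fold points that improves on the spectral bound by an unbounded factor.

We have not optimised the constants, and the upper bound in Theorem~\ref{thmCones} beats the spectral bound only for large $n$. The underlying inequalities, however, are also useful in low dimension. Our starting point was the work of Kloosterman and Rams \cite{KR} on quintic threefolds with ordinary triple points (see \cite{Grz} for other Calabi--Yau threefolds). There the spectral bound is $11$, and they lower it to the sharp value $10$ when $X$ has a reducible hyperplane section. Proposition~\ref{prpThreefold} is a bound for threefolds of any degree $d\geq 5$. It improves the spectral bound asymptotically by the factor $14/15$, and for $d=5$ it gives $10$ with no assumption on hyperplane sections.

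The paper is arranged in the following way. Section~\ref{secInv} introduces the local and global invariants and recalls what we need on Hodge ideals. Section~\ref{secBas} contains the duality and monotonicity properties. In Section~\ref{secRed} we combine them into an inequality valid for arbitrary isolated singularities, from which Theorem~\ref{thmMain} is deduced in Section~\ref{secProof}. Ordinary points that need not be conical are the subject of Section~\ref{secOrd}. In Section~\ref{secExa} we construct hypersurfaces with many conical points and evaluate the spectral bound. The monotonicity property is pure commutative algebra, and its proof is postponed to Appendix~\ref{appCI}.

\section{Invariants of singular hypersurfaces}\label{secInv}

The following hypothesis is in force throughout the paper.

\begin{assumption}{\bf[A0]}
$X\subset\Ps^n_\C$ is a hypersurface of degree $d\geq3$ with only isolated singularities, and $n\geq2$.
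\end{assumption}

We choose coordinates so that the hyperplane $x_0=0$ avoids $\sing(X)$ and is transversal to $X$. Let $f\in\C[x_1,\dots,x_n]$ be the affine equation of $X$, and let $f_d$ be its part of degree $d$. The partials of $f_d$ form a regular sequence. We put
\[
A:=\C[x]/(\partial f_d),\qquad M:=\C[x]/(\partial f),\qquad T:=M/fM=\bigoplus_{P\in\sing(X)}T_P ,
\]
where $T_P$ is the Tjurina algebra of $P$. Thus $\tau_P=\dim T_P$, and we put $\tau:=\dim T$.

Let $F_uM$ and $F_uT$ be the images of the space of polynomials of degree at most $u$. The leading forms of the partials of $f$ form a regular sequence, so $\gr^FM=A$. Hence $\gr^FT$ is a graded quotient of $A$, and $\tau\leq(d-1)^n$. The algebra $A$ is Gorenstein of socle degree
\[ \sigma:=n(d-2). \]

\begin{notation}\label{notStd}
For $u\in\Z$ we put
\begin{itemize}
\item $a(u):=\dim A_u$, the coefficient of $q^u$ in $(1+q+\dots+q^{d-2})^n$;
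\item $r(u):=a(u-d+2)+\dots+a(u)$, a sum of $d-1$ terms;
\item $h(u):=\dim F_uT$ and $b(u):=h(u)-h(u-1)$;
\item $\delta(u):=\tau-h(u)$, the \emph{defect} of the singular scheme in degree $u$.
\end{itemize}
\end{notation}

The microlocal $V$-filtration of a local equation of $X$ induces a decreasing filtration $V^\beta T_P$ indexed by rational numbers.

\begin{definition}[{\cite{JKSY}}]
The \emph{Tjurina spectrum} $\Tj(P)$ is the multiset that contains $\beta$ with multiplicity $\dim\gr_V^\beta T_P$. It consists of $\tau_P$ positive numbers. We write $\Tj(X)$ for the union of the multisets $\Tj(P)$.
\end{definition}

A point $P$ is \emph{semi-weighted-homogeneous} if, in suitable analytic coordinates $z_1,\dots,z_n$ with rational weights $0<w_i\leq1/2$, it has an equation $g+(\text{terms of weight}>1)$, where $g$ is weighted homogeneous of weight $1$ with an isolated singularity. In this case $V^\beta T_P$ is spanned by the monomials $z^e$ with $\sum w_i(e_i+1)\geq\beta$; see \cite[Proposition~1.4 and \S1.6]{JKSY}. The partials of $g$ are the initial forms of the partials of the equation, which gives the following.

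\begin{observation}\label{obsLocal}
If $P$ is semi-weighted-homogeneous, then $\Tj(P)$ is the multiset of degrees of a graded quotient of $\C[z]/(\partial g)$, shifted by $\alpha_P=\sum w_i$. Its smallest element is $\alpha_P$. If $P$ is an ordinary $m$-fold point, then $\Tj(P)$ contains $(n+i)/m$ with multiplicity $\dim\fm^iT_P/\fm^{i+1}T_P$, where $\fm$ is the maximal ideal.
\end{observation}

We need two theorems of Musta\c t\u a and Popa on the Hodge ideals $I_p(cX)\subset\cO_{\Ps^n}$, where $p\geq0$ is an integer and $c\in(0,1]$ is rational. These ideals are trivial away from $\sing(X)$.
\begin{enumerate}
\item[(H1)] Modulo a local equation of $X$, the ideal $I_p(cX)$ coincides with the term of index $p+c$ of the microlocal $V$-filtration \cite[Theorem~A$'$]{MP2}. In particular, its image in $T_P$ is $V^{p+c}T_P$, and this filtration does not depend on the chosen equation.
\item[(H2)] If $cd$ is an integer and $u\geq(p+c)d-n-1$, then $H^i(\Ps^n,I_p(cX)(u))=0$ for all $i>0$. This is the vanishing theorem on projective space from \cite[\S12]{MP1}; see also \cite{Dut}.
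\end{enumerate}

\begin{proposition}\label{prpHodge}
For every integer $u$ we have
\[ \delta(u)\leq\#\{\beta\in\Tj(X):\ \beta\geq(u+n+1)/d\}. \]
\end{proposition}

\begin{proof}
If $u+n+1\leq0$, then both sides equal $\tau$. Otherwise write $(u+n+1)/d=p+c$ with $p\geq0$ an integer and $c\in(0,1]$. By (H2) the polynomials of degree at most $u$ surject onto the finite-length quotient $\cO/I_p(cX)$. By (H1) they surject onto $\bigoplus_PT_P/V^{p+c}T_P$. Hence $\delta(u)\leq\sum_P\dim V^{p+c}T_P$.
\end{proof}

Taking $u=-1$ we recover a well-known fact.

\begin{corollary}\label{corMin}
Every element of $\Tj(X)$ is at least $n/d$.
\end{corollary}

\section{Basic properties}\label{secBas}

We keep Notation~\ref{notStd}. The next lemma will be used both globally and locally.

\begin{lemma}\label{lemLinear}
Let $E$ be a finite-dimensional vector space with a non-degenerate symmetric bilinear form, and let $\varphi$ be a self-adjoint endomorphism of $E$. If $U,W\subset E$ are subspaces with $\varphi U\subset W$, then
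\[ \dim\frac{W+\varphi E}{\varphi E}\leq\dim W-\dim U+\dim\frac{E}{U^\perp+\varphi E}. \]
\end{lemma}

\begin{proof}
We have $\dim(W\cap\varphi E)\geq\dim\varphi U=\dim U-\dim(U\cap\ker\varphi)$, and $(U\cap\ker\varphi)^\perp=U^\perp+\varphi E$.
\end{proof}

The following inequality is a form of the Cayley--Bacharach duality for Jacobian ideals (cf.\ \cite{Dim}).

\begin{proposition}\label{prpDual}
For every integer $v$ we have $h(v)\leq r(v)+\delta(\sigma+d-2-v)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a linear form on $M$ with kernel $F_{\sigma-1}M$. The form $(g_1,g_2)\mapsto\lambda(g_1g_2)$ vanishes on $F_uM\times F_{\sigma-u-1}M$, and it induces the perfect pairing $A_u\times A_{\sigma-u}\to A_\sigma$. Hence it is non-degenerate and $(F_uM)^\perp=F_{\sigma-u-1}M$.

Multiplication by $f$ is self-adjoint. In $M$ we have $f=f-\frac1d\sum x_i\partial_if$, and the right-hand side has degree at most $d-1$. So we can apply Lemma~\ref{lemLinear} with $U=F_{v-d+1}M$ and $W=F_vM$.
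\end{proof}

\begin{remark}
Suppose that all singularities are weighted homogeneous. Then $\Tj(X)$ is the union of the usual spectra, so it is symmetric about $n/2$. Put $\beta_0=(v+n+1)/d$. Propositions~\ref{prpHodge} and~\ref{prpDual} show that at most $r(v)$ spectral numbers lie in $(\beta_0-1,\beta_0)$. This is Varchenko's bound for that interval. For nodes compare \cite{DS}.
\end{remark}

The property that takes us further is the following one. We write $H_R(q)$ for the Hilbert series of a graded algebra $R$.

\begin{proposition}\label{prpMonotone}
Let $R=\C[x_1,\dots,x_n]/(g_1,\dots,g_n)$ be a standard graded Artinian complete intersection, and let $B$ be a graded quotient of $R$. Then $\dim B_u/\dim R_u$ is a non-increasing function of $u$ in the range where $R_u\neq0$.
\end{proposition}

The proof is given in Appendix~\ref{appCI}, which is independent of the rest of the paper.

\begin{corollary}\label{corSeries}
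Let $R$ be an Artinian complete intersection, graded by arbitrary positive rational weights of the variables, and let $B\neq0$ be a graded quotient of $R$. Then
\[ \frac{H_B(q)}{\dim B}\geq\frac{H_R(q)}{\dim R}\quad\text{for }0<q\leq1, \]
and the opposite inequality holds for $q\geq1$.
\end{corollary}

\begin{proof}
For the standard grading, apply Chebyshev's sum inequality to the monotone functions $\dim B_u/\dim R_u$ and $q^u$, with weights $\dim R_u$.

In general we may rescale the weights $w_i$ to be integers. The substitution $x_i=s_i^{w_i}$ makes the standard graded ring $\C[s]$ a finite free $\C[x]$-module. Tensoring with $\C[s]$ turns $R$ into a standard graded Artinian complete intersection and $B$ into a quotient of it. It multiplies both Hilbert series by $\prod_i(1+q+\dots+q^{w_i-1})$, and this factor cancels from the inequality.
\end{proof}

\section{Reduction to a local inequality}\label{secRed}

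In this section the singularities of $X$ are arbitrary isolated ones. For $\theta>0$ and $0<w\leq1/2$ we put
\[ \psi_\theta(w):=\frac{w\,\sinh((1-w)\theta/2)}{(1-w)\sinh(w\theta/2)} . \]
If $g$ is weighted homogeneous with an isolated singularity, then $R=\C[z]/(\partial g)$ has Hilbert series $\prod_i(1-q^{1-w_i})/(1-q^{w_i})$ and dimension $\prod_i(1-w_i)/w_i$. Therefore
\begin{equation}\label{eqMoment}
q^{\sum w_i-n/2}\,\frac{H_R(q)}{\dim R}=\prod_{i=1}^n\psi_\theta(w_i)\qquad\text{for }q=e^{\pm\theta}.
\end{equation}

\begin{proposition}\label{prpMaster}
Suppose that $X$ satisfies {\rm[A0]}. Let $\theta>0$ and $\rho:=e^{-\theta(d-1)/d}$. Then
\[
\sum_{\beta\in\Tj(X)}\Bigl(1-\rho\,\frac{e^{\theta(\beta-n/2)}}{\psi_\theta(1/d)^n}\Bigr)\leq(1-\rho)(d-1)^n .
\]
\end{proposition}

\begin{proof}
Put $q:=e^{-\theta/d}$, so that $\rho=q^{d-1}$. Propositions~\ref{prpDual} and~\ref{prpHodge} give, for all $v\in\Z$,
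\[ h(v)\leq r(v)+\#\{\beta\in\Tj(X):\ v\geq(n-\beta)d-n+d-1\}. \]
We multiply by $(1-q)q^v$ and sum over $v$. Since $(1-q)\sum_{v\geq x}q^v\leq q^x$ for every real $x$, we obtain
\[ \sum_ub(u)q^u\leq(1-\rho)H_A(q)+\rho\,q^{-n}\sum_{\beta\in\Tj(X)}e^{\theta(\beta-n)} . \]
The left-hand side is the Hilbert series of the quotient $\gr^FT$ of $A$. By Corollary~\ref{corSeries} it is at least $\tau H_A(q)/(d-1)^n$. By \eqref{eqMoment}, applied to $f_d$ with weights $1/d$, we have
\[ H_A(q)/(d-1)^n=q^{-n}e^{-\theta n/2}\,\psi_\theta(1/d)^n . \]
Dividing by this number gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

It remains to estimate the contribution of a single point to the sum in Proposition~\ref{prpMaster}. Put
\[ \chi(\theta):=\frac\theta2\coth\frac\theta2-1=\sum_{j\geq1}\frac{2\theta^2}{\theta^2+4\pi^2j^2}. \]
The series shows that $\chi$ is positive and increasing for $\theta>0$, and that
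\begin{equation}\label{eqChi}
\chi(\theta)\geq\frac{\theta^2}{12}\Bigl(1-\frac{\theta^2}{60}\Bigr).
\end{equation}

\begin{lemma}\label{lemPsi}
The function $w\mapsto\log\psi_\theta(w)$ is concave on $(0,1/2]$, and its derivative is at most $-\chi(\theta)$.
\end{lemma}

\begin{proof}
Let $s:=\theta/2$ and $L(x):=\coth x-1/x$, with $L(0)=0$. The function $L$ is concave on $[0,\infty)$: the inequality $L''\leq0$ is the classical inequality $\cosh x\leq(\sinh x/x)^3$. We have
\[ \frac{d}{dw}\log\psi_\theta(w)=-s\bigl(L(ws)+L((1-w)s)\bigr). \]
The function $L(ws)+L((1-w)s)$ is concave on $[0,1]$ and symmetric about $1/2$. Hence it is non-decreasing on $[0,1/2]$, and it is at least its value $L(s)$ at $w=0$. Finally $sL(s)=\chi(\theta)$.
\end{proof}

\begin{lemma}\label{lemLocal}
If $P\in\sing(X)$ is semi-weighted-homogeneous, then
\[ \sum_{\beta\in\Tj(P)}e^{\theta(\beta-n/2)}\leq\tau_P\,\psi_\theta(1/d)^n\,e^{-(\alpha_P-n/d)\chi(\theta)} . \]
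\end{lemma}

\begin{proof}
By Observation~\ref{obsLocal}, Corollary~\ref{corSeries} with $q=e^\theta$, and \eqref{eqMoment}, the left-hand side is at most $\tau_P\prod_i\psi_\theta(w_i)$. By Corollary~\ref{corMin} we have $1/d\leq\alpha_P/n\leq1/2$. So Jensen's inequality and Lemma~\ref{lemPsi} yield
\[ \sum_i\log\psi_\theta(w_i)\leq n\log\psi_\theta(\alpha_P/n)\leq n\log\psi_\theta(1/d)-(\alpha_P-n/d)\chi(\theta).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We combine Proposition~\ref{prpMaster} with Lemma~\ref{lemLocal} and use $1-\theta\leq\rho\leq1$. This gives
\begin{equation}\label{eqSum}
\sum_{P\in\sing(X)}\tau_P\bigl(1-e^{-(\alpha_P-n/d)\chi(\theta)}\bigr)\leq\theta\,(d-1)^n
\end{equation}
for all $\theta>0$. Every summand is non-negative by Corollary~\ref{corMin}.

If $\gamma\leq36$, then the theorem follows from $\tau\leq(d-1)^n$. Otherwise take $\theta:=4/\sqrt\gamma<2/3$. By \eqref{eqChi} we have $\gamma\chi(\theta)\geq\frac43\cdot\frac{134}{135}>\log3$. Hence a point with $\alpha_P\geq n/d+\gamma$ contributes at least $\frac23\tau_P$ to \eqref{eqSum}, and the theorem follows.
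\end{proof}

\begin{remark}
For a weighted homogeneous point the two sides in Lemma~\ref{lemLocal} agree to second order in $\theta$. This is Hertling's formula $(n-2\alpha_P)/12$ for the variance of the spectrum \cite{Her}. The lemma is the only step at which the singularities have to be semi-weighted-homogeneous. For general isolated singularities the variance can exceed Hertling's value (see \cite{BKL}), and we do not know whether Theorem~\ref{thmMain} holds for them.
\end{remark}

\section{Hypersurfaces with ordinary multiple points}\label{secOrd}

In addition to [A0] we now require:

\begin{assumption}{\bf[A1]}
$\sing(X)$ consists of $t$ ordinary $m$-fold points, where $3\leq m<d$.
\end{assumption}

Put $\sigma':=n(m-2)$, and let $a'(i)$ be the coefficient of $q^i$ in $(1+q+\dots+q^{m-2})^n$. Let $f_P$ be a local equation at $P\in\sing(X)$ and let $M_P$ be its Milnor algebra. The graded algebra of $M_P$ for the $\fm$-adic filtration is the Jacobian ring of the tangent cone. It is a complete intersection with Hilbert function $a'$ and socle degree $\sigma'$. Euler's formula for the tangent cone gives
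\begin{equation}\label{eqEuler}
f_PM_P\subset\fm^{m+1}M_P .
\end{equation}
We put $\delta_P(j):=\dim\fm^{j+1}T_P$. The next lemma is the local counterpart of Proposition~\ref{prpDual}. The shift by $m+1$ in \eqref{eqEuler} is used in a similar way to bound Tjurina numbers from below in \cite{HYYZ}.

\begin{lemma}\label{lemLocalDual}
For $m\leq j\leq\sigma'$ we have
\[ \tau_P-\delta_P(j)-\delta_P(\sigma'+m-j)\geq a'(j-m)+\dots+a'(j). \]
\end{lemma}

\begin{proof}
A linear form on $M_P$ that does not vanish on the socle defines a non-degenerate pairing with $(\fm^iM_P)^\perp=\fm^{\sigma'-i+1}M_P$. By \eqref{eqEuler} we can apply Lemma~\ref{lemLinear} to multiplication by $f_P$, with $U=\fm^{j-m}M_P$ and $W=\fm^{j+1}M_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOrdinary}]
Let $n$ be large, and put $v:=\lfloor\sigma/2\rfloor$, $j:=\lfloor\sigma'/2\rfloor$ and $j':=\sigma'+m-j$. Then $j<j'\leq j+m+1$. Since $(v+n+1)/d>n/2$, Proposition~\ref{prpHodge} and Observation~\ref{obsLocal} give
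\[ \delta(\sigma+d-2-v)\leq\delta(v)\leq\sum_P\delta_P(j). \]
By Proposition~\ref{prpDual} we get $\sum_P(\tau_P-2\delta_P(j))\leq r(v)$. Together with Lemma~\ref{lemLocalDual} this yields
\begin{equation}\label{eqWindow}
t\,\bigl(a'(j-m)+\dots+a'(j)\bigr)\leq r(v)+\sum_P\bigl(\delta_P(j)-\delta_P(j')\bigr).
\end{equation}

By the local limit theorem \cite[Chapter~VII]{Pet}, for $u=\sigma/2+O(1)$ and $i=\sigma'/2+O(1)$ we have
\begin{equation}\label{eqLLT}
a(u)\sim(d-1)^n\sqrt{\frac{6}{\pi n\,d(d-2)}},\qquad a'(i)\sim(m-1)^n\sqrt{\frac{6}{\pi n\,m(m-2)}} .
\end{equation}

We claim that the last sum in \eqref{eqWindow} is negligible. For $j<i\leq j'$, Proposition~\ref{prpMonotone} applied to the graded algebra of $T_P$ shows that
\[ \frac{\dim\fm^iT_P/\fm^{i+1}T_P}{a'(i)}\leq\frac{\tau_P}{a'(0)+\dots+a'(i)}\leq\frac{2\tau_P}{(m-1)^n}. \]
By \eqref{eqLLT} the sum in question is therefore $O(\tau/\sqrt n)$. Theorem~\ref{thmMain} with $\gamma=n(1/m-1/d)$ shows that this is $O((d-1)^n/n)=o(r(v))$, as claimed.

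There are $m+1$ terms $a'(i)$ in \eqref{eqWindow} and $d-1$ terms $a(u)$ in $r(v)$. The theorem now follows from \eqref{eqLLT}.
\end{proof}

In a fixed dimension it is better to use the three properties directly. We carry this out for triple points on threefolds.

\begin{proposition}\label{prpThreefold}
Let $X\subset\Ps^4$ be a threefold of degree $d\geq5$ whose singularities are $t$ ordinary triple points. Put $v:=\lfloor7d/3\rfloor-4$, $v':=5d-10-v$, $w:=\lfloor8d/3\rfloor-4$ and
\[ \eta:=\frac{a(v'+1)+\dots+a(w)}{a(v+1)+\dots+a(w)} . \]
Then $t\leq r(v)/(15-\eta)$. In particular, $t\leq\frac{377}{9720}d^4+O(d^3)$, and $t\leq10$ if $d=5$.
\end{proposition}

\begin{proof}
One checks that $v\leq v'$, $w-v'\in\{1,2\}$ and $w\leq\sigma$. The sequence $a'$ is $1,4,6,4,1$. By \eqref{eqEuler} and Observation~\ref{obsLocal}, each $\Tj(P)$ consists of $15$ numbers not exceeding $7/3$ and possibly the number $8/3$. So Proposition~\ref{prpHodge} gives
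\[ h(v)\geq15t,\qquad\delta(v)\leq t,\qquad\delta(w)=0. \]
Hence $\delta(v)=b(v+1)+\dots+b(w)$ and $\delta(v')=b(v'+1)+\dots+b(w)$. Since $b(u)/a(u)$ is non-increasing, we have $\delta(v')\leq\eta\,\delta(v)\leq\eta t$. Now Proposition~\ref{prpDual} gives $15t\leq r(v)+\eta t$.

The function $a$ is non-increasing for $u\geq\sigma/2$, so $\eta\leq2/(w-v)=O(1/d)$. Since $r(v)$ is the coefficient of $q^v$ in $(1-q^{d-1})^5/(1-q)^5$, we have
\[ r(v)=\frac{7^4-5\cdot4^4+10}{24\cdot3^4}\,d^4+O(d^3)=\frac{377}{648}\,d^4+O(d^3). \]
For $d=5$ we have $(v,v',w)=(7,8,9)$, $r(7)=155$ and $\eta=20/51$, so $t<10.7$.
\end{proof}

The spectral bound for the corresponding interval is $r(v)/14$. Quintic threefolds with $10$ ordinary triple points are described in \cite[Section~7]{KR}.

\section{Examples}\label{secExa}

The hypersurfaces below follow Chmutov's construction with separated variables \cite{AGV}. Replacing Chebyshev polynomials by polynomials attached to plane trees is an idea of Labs \cite{Labs}, who used it for $A_j$-singularities.

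\begin{lemma}\label{lemTree}
Let $m\geq2$, $d\geq2m-1$ and $k=\lfloor(d-1)/(m-1)\rfloor$. Put $k_1:=\lceil(k-1)/m\rceil$ and $k_0:=k-k_1$. There is a polynomial $g\in\C[x]$ of degree $d$ such that $g$ has $k_0$ roots of multiplicity $m$, the polynomial $g-1$ has $k_1$ roots of multiplicity $m$, and $g=\sqrt2$ at any other critical point.
\end{lemma}

\begin{proof}
We have $1\leq k_1\leq k_0$. Take a path with $k_1$ white and $k_1-1$ black vertices in alternating order. Since $mk_1-2(k_1-1)\geq k_0-k_1+1$, we can attach $k_0-k_1+1$ further black vertices to the white ones while keeping all valencies at most $m$. Now add leaves until each of these $k$ vertices has valency $m$. We obtain a bicoloured tree with $e:=k(m-1)+1\leq d$ edges. We embed it in the plane and number its edges by $1,\dots,e$.

Let $\pi_0$ and $\pi_1$ be the permutations that rotate the edges around the black and the white vertices. A plane tree has a single face, so $\pi_0\pi_1$ is an $e$-cycle. If $\pi_2$ is the cycle $(e,e+1,\dots,d)$, then $\pi_0\pi_1\pi_2$ is a $d$-cycle. Riemann's existence theorem gives a cover of $\Ps^1$ of degree $d$ that has monodromy $\pi_0,\pi_1,\pi_2$ over $0,1,\sqrt2$, is totally ramified over $\infty$, and is unramified elsewhere. Its total ramification is $k(m-1)+(d-e)+(d-1)=2d-2$. Hence it has genus zero and is given by a polynomial.
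\end{proof}

\begin{example}\label{exaCones}
Let $g$ be as in Lemma~\ref{lemTree}. For $j=0,\dots,n$ let $X_j\subset\Ps^n$ be the closure of
\[ g(x_1)+\dots+g(x_n)=j. \]
Its intersection with the hyperplane at infinity is a Fermat hypersurface, so $X_j$ is smooth there. At a singular point every $x_i$ is a critical point of $g$, and the value $\sqrt2$ cannot occur because $j$ is rational. Thus $X_j$ has exactly $\binom njk_0^{n-j}k_1^j$ singular points. Each of them is isomorphic to $z_1^m+\dots+z_n^m=0$.

For $(d,m)=(5,3)$ we obtain quintics with $\binom{n}{\lfloor n/2\rfloor}$ conical triple points.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmCones}]
A conical $m$-fold point has $\tau_P=(m-1)^n$. Since $d\geq2m-1$, we have $n/m-n/d\geq n/(3m)$. The upper bound now follows from Theorem~\ref{thmMain}, because $6\sqrt3<11$.

For the lower bound let $Y$ be a binomial random variable with parameters $n$ and $k_1/k$, and let $p:=\max_j\Prob(Y=j)$. By Example~\ref{exaCones} we have $\nu(n,d,m)\geq pk^n$. Add to $Y$ an independent variable that is uniform on $[0,1]$. The sum has density at most $p$, so its variance is at least $1/(12p^2)$. Hence
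\[ p^{-2}\leq1+12n\,\frac{k_0k_1}{k^2}\leq1+12n\Bigl(\frac1m+\frac1k\Bigr). \]

Claim (1) is the case $k=\kappa$. In (2) we have $k\geq n\geq m$, so $p^{-2}\leq25n/m$ and $\kappa^n\leq(1+1/n)^nk^n\leq 2.8\,k^n$.
\end{proof}

We finish by justifying the comparison made in the introduction. For an open interval $I$ of length one, let $N_d(I)$ be the number of spectral numbers of $z_1^d+\dots+z_n^d$ in $I$. The spectral bound for ordinary $m$-fold points is the minimum of $N_d(I)/N_m(I)$ over all such $I$ with $N_m(I)\neq0$.

\begin{proposition}\label{prpSpectral}
For fixed $d>m\geq3$ and $n\to\infty$, the spectral bound is asymptotic to \eqref{eqSpectral}.
\end{proposition}

\begin{proof}
Take $I$ at bounded distance from $n/2$, with endpoints in $\frac1d\Z\setminus\frac1m\Z$. It contains $d-1$ points of $\frac1d\Z$ and $m$ points of $\frac1m\Z$. By \eqref{eqLLT} the ratio $N_d(I)/N_m(I)$ is asymptotic to \eqref{eqSpectral}.

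Conversely, let $I$ be any interval with $N_m(I)\neq0$. By symmetry we may assume that its midpoint $x$ is at least $n/2$. For $l\in\{m,d\}$ let $Y_l$ be a sum of $n$ independent variables that are uniform on $\{1/l,\dots,(l-1)/l\}$. Then $N_l(I)=(l-1)^n\Prob(Y_l\in I)$. We tilt both laws by the density proportional to $e^{\theta Y_l}$, choosing $\theta\geq0$ so that the tilted mean of $Y_d$ is $x$. Since $x\leq n(1-1/m)+1/2$ and $m<d$, the number $\theta$ stays bounded for large $n$.

Let $s_l(\theta)>0$ be the tilted standard deviation of one summand of $Y_l$. The local limit theorem holds uniformly for bounded $\theta$. So every value of $Y_l$ has tilted probability at most $(1+o(1))/(l\,s_l(\theta)\sqrt{2\pi n})$, with asymptotic equality for the values of $Y_d$ in $I$. There are at least $d-1$ values of $Y_d$ and at most $m$ values of $Y_m$ in $I$. Undoing the tilt with the help of \eqref{eqMoment}, and putting $\psi_0:=1$, we get
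\[
\frac{\Prob(Y_d\in I)}{\Prob(Y_m\in I)}\geq(1-o(1))\,e^{-\theta}\,\frac{d-1}{d}\,\frac{s_m(\theta)}{s_d(\theta)}\Bigl(\frac{\psi_\theta(1/d)}{\psi_\theta(1/m)}\Bigr)^n .
\]
By Lemma~\ref{lemPsi} the last factor is at least $1$, and it tends to infinity if $\theta$ stays away from $0$. So $\theta\to0$ for the minimising intervals. Since $s_l(0)^2=(l-2)/(12l)$, the claim follows.
\end{proof}

\appendix

\section{Quotients of complete intersections}\label{appCI}

For subsets of a grid, an inequality of the kind of Proposition~\ref{prpMonotone} was proved by Nie and Wang \cite{NW}. The general case can be deduced from the Eisenbud--Green--Harris conjecture \cite{EGH}, of which a proof in characteristic zero is given in the recent preprint \cite{OAI}. We need only an averaged form of the conjecture, for which we give a short direct proof. The linearisation of forms by generalised Clifford algebras is classical, see \cite{BH}. The idea of treating a regular sequence by means of commuting forms with non-commutative coefficients appears in \cite{OAI}.

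Let $S:=\C[x_1,\dots,x_n]$ with the standard grading.

\begin{lemma}\label{lemClifford}
Let $g_1,\dots,g_n\in S$ be forms of positive degrees $d_1,\dots,d_n$. There are pairwise commuting square matrices $L_1,\dots,L_n$ of linear forms, of some size $N\geq 1$, such that $L_i^{d_i}=g_i\cdot\mathrm{Id}$.
\end{lemma}

\begin{proof}
Consider first a single form $g$ of degree $D$. Write $g=\ell_1^D+\dots+\ell_s^D$ with linear forms $\ell_j$. Let $\zeta$ be a primitive $D$-th root of unity. Choose $D\times D$ matrices $C_1,C_2$ with $C_1^D=C_2^D=\mathrm{Id}$ and $C_2C_1=\zeta C_1C_2$, namely a cyclic shift and a diagonal matrix. The matrices
\[ E_j:=C_2^{\otimes(j-1)}\otimes C_1\otimes\mathrm{Id}^{\otimes(s-j)} \]
satisfy $E_j^D=\mathrm{Id}$ and $E_lE_j=\zeta E_jE_l$ for $j<l$. By the $q$-binomial theorem, $YZ=\zeta ZY$ implies $(Y+Z)^D=Y^D+Z^D$. Induction on $s$ gives $(\sum_j\ell_jE_j)^D=g\cdot\mathrm{Id}$.

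Now take such a matrix for every $g_i$, and let it act on the $i$-th factor of a tensor product of $n$ spaces.
\end{proof}

\begin{lemma}\label{lemAverage}
Let $g_1,\dots,g_n$ be a homogeneous regular sequence of degrees $d_1,\dots,d_n$, and let $J\subset R:=S/(g_1,\dots,g_n)$ be a homogeneous ideal. Put $R':=\C[y_1,\dots,y_n]/(y_1^{d_1},\dots,y_n^{d_n})$. Then there are monomial ideals $J_1,\dots,J_N\subset R'$ such that
\[ \dim J_u=\frac1N\sum_{l=1}^N\dim(J_l)_u\qquad\text{for all }u. \]
\end{lemma}

\begin{proof}
We make $S^{\oplus N}$ a graded $\C[y]$-module by letting $y_i$ act as the matrix $L_i$ of Lemma~\ref{lemClifford}. Then $y_i^{d_i}$ acts as multiplication by $g_i$. Since $S$ is finite over $\C[g_1,\dots,g_n]$, the module is finitely generated. The sequence $y_1^{d_1},\dots,y_n^{d_n}$ is regular on it, so it is free by the Auslander--Buchsbaum formula. Its Hilbert series is $N/(1-q)^n$, so it has a basis of $N$ elements of degree zero. Hence
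\[ R^{\oplus N}\cong(R')^{\oplus N} \]
as graded $\C[y]$-modules.

The entries of the $L_i$ lie in $S$, so $J^{\oplus N}$ is a graded $\C[y]$-submodule of $R^{\oplus N}$. With respect to a monomial order, its initial submodule in $(R')^{\oplus N}$ has the same Hilbert function and is a direct sum of $N$ monomial ideals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpMonotone}]
Write $B=R/J$. The algebras $R$ and $R'$ have the same Hilbert function. The non-zero monomials of $R'$, ordered by divisibility, form a product of chains. Such a poset has the normalized matching property (see \cite[Chapter~4]{And} or \cite{Har}): if $R'_{u+1}\neq0$ and $Z$ is a set of monomials of degree $u$, then the proportion of monomials of degree $u+1$ that are divisible by an element of $Z$ is at least $|Z|/\dim R'_u$. Hence $\dim(J_l)_u/\dim R'_u$ is non-decreasing in $u$ for every monomial ideal $J_l$. By Lemma~\ref{lemAverage} so is $\dim J_u/\dim R_u$.
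\end{proof}

\end{document}
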